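\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{maintheorem}[definition]{Main Theorem}
\newtheorem{question}[definition]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\vac}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\im}{Im}

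\begin{document}

\begin{center}
{\Large\bf A direct proof that modular invariance implies rationality\\[1mm] under $C_2$-cofiniteness\footnote{2020 Mathematics Subject Classification 17B69}}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Wang and Yang proved that a simple $C_2$-cofinite vertex operator algebra is rational if the $S$-transform of its one-point trace function is a linear combination of trace functions of irreducible modules. We give a short proof which does not pass through rigidity. As in their theorem, negative weights are allowed and self-duality is not assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

By Zhu's theorem \cite{Zhu,DLM2}, the one-point trace functions of the irreducible modules of a rational $C_2$-cofinite vertex operator algebra span a representation of $SL_2(\Z)$. This representation reflects much of the module category. For instance, it determines the fusion rules in the self-dual case of CFT type, as Huang \cite{H2} proved following Moore-Seiberg \cite{MS}.

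The triplet algebras \cite{AM} are $C_2$-cofinite but not rational. For such algebras, Miyamoto \cite{Mi1} recovered modular invariance by adjoining pseudo-traces. One may ask whether this is always necessary.

\begin{question}
Does modular invariance of the ordinary trace functions characterize the rational algebras among the simple $C_2$-cofinite ones?
\end{question}

Dong and Ren conjectured that it does, and Wang-Yang \cite{WY} recently proved their conjecture. Our aim is to give a simpler proof.

Let $W^0=V,W^1,\dots,W^r$ be the irreducible ordinary $V$-modules, up to isomorphism. For $v\in V$ and $\tau$ in the upper half-plane $\Hh$, put
\[
F_W(v,\tau)=\tr_W o(\cU v)\,q^{L(0)-c/24},\qquad
(SF)(v,\tau)=F\bigl((-1/\tau)^{L(0)}v,-1/\tau\bigr),
\]
where $q=e^{2\pi i\tau}$ and $\cU=\cU(1)$ is the change of coordinate recalled in Section \ref{sec:trace}.

\begin{maintheorem}[Wang-Yang]\label{main}
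Let $V$ be a simple $C_2$-cofinite vertex operator algebra, possibly with finitely many negative weights. If there are constants $s_j\in\C$ such that
\begin{equation}\label{hyp}
(SF_V)(v,\tau)=\sum_{j=0}^r s_jF_{W^j}(v,\tau)\qquad(v\in V,\ \tau\in\Hh),
\end{equation}
then $V$ is regular, and in particular rational. Moreover, every $s_j$ is nonzero.
\end{maintheorem}

Together with Zhu's theorem, this answers the question.

\begin{corollary}
A simple $C_2$-cofinite vertex operator algebra is rational exactly when $SL_2(\Z)$ preserves the span of $F_{W^0},\dots,F_{W^r}$.
\end{corollary}

Earlier work on \eqref{hyp} proceeds through rigidity of the module category. For $V$ of CFT type admitting a nonzero morphism $M\boxtimes V'\to V$, Miyamoto \cite{Mi2} obtained a weak form of rigidity and the nonvanishing of the $s_j$; see also Carnahan-Miyamoto \cite{CM}. McRae \cite{Mc1} proved rigidity for self-dual $V$ without negative weights. Wang-Yang first show that the contragredient $V'$ is invertible, then that the simple modules are rigid, and then, using \cite{EP}, that all modules are rigid. A second genus-one identity excludes extensions between distinct simple modules, and a theorem on finite tensor categories \cite{EGNO} excludes self-extensions of $V$. McRae \cite{Mc2} has since found a categorical proof of rigidity, which Gibney-Krashen \cite{GK} apply to algebras of CFT type with semisimple Zhu algebra. That route still needs the invertibility of $V'$ beforehand and a genus-one argument afterwards.

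The proof below uses a single genus-one identity and goes from it directly to semisimplicity. It needs no rigidity, Grothendieck--Verdier duality, hexagon axiom, projective cover or Zhu algebra. From tensor product theory we take only the monoidal structure and the associativity of intertwining operators. There are three steps.

\emph{The exchange identity.} Call a morphism $e:N\boxtimes M\to V$ a pairing. It defines two-point functions on the torus, and \eqref{hyp} makes their sum with weights $s_j$ symmetric in $M$ and $N$. This symmetry comes from the method of Moore-Seiberg and Huang, and underlies \cite{CM,Mc1} and \cite[Lemma 4.8]{WY}. Those papers use the expansions where the two points collide. We take Fourier coefficients instead, and observe that arbitrary products of modes may be inserted into the resulting finite traces (Lemma \ref{exchange}).

\emph{Semisimplicity.} Let $R_X\subset M\boxtimes X$ be the submodule killed by contraction with $N$. The exchange identity and the density theorem show that, if $s_j\ne0$, then $(M\boxtimes W^j)/R_{W^j}$ is a direct sum of modules $W^k$ with $s_k\neq0$. This is the main new point. We apply it twice. With $N=W^j$ it gives $s_0\neq0$, by a variant of the kernel argument of \cite{Mc1,WY}. With $W^j=V$ it then shows that $M$ itself is semisimple.

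\emph{Existence of pairings.} If $V$ is self-dual, contragredient modules supply the required pairings and the proof is already complete. In general we correct the M\"obius operators by a vector of weight one. This idea, and the monodromy argument which accompanies it, are due to Wang-Yang \cite[\S6]{WY}; versions for CFT type appear in \cite{SY,Liu,GK}. We shorten the construction by running the monodromy argument before the $\mathfrak{sl}_2$ relations are known. The relations then follow by projection to an eigenspace, so the positivity theorem \cite[Theorem 6.10]{WY} is not needed.

The implications are as follows:
\[
\begin{array}{c}
\text{identity \eqref{hyp}}\\
\Downarrow\\
\text{exchange identity and existence of pairings}\\
\Downarrow\\
s_0\neq0\\
\Downarrow\\
V\text{ is regular.}
\end{array}
\]

Section \ref{sec2} states the known results that we use; none is taken from \cite{WY}. Sections \ref{sec3}, \ref{sec4} and \ref{sec5} carry out the three steps. Appendix \ref{app} proves convergence of the two-point functions in the presence of negative weights.

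\section{Preliminaries}\label{sec2}

Throughout, $V$ is a simple $C_2$-cofinite vertex operator algebra in the sense of \cite{LL}. We fix an integer $\nu\geq1$ such that $V_k=0$ for $k\le-\nu$.

\subsection{Vertex operator algebras and modules}

Recall that $V$ is \emph{regular} if every weak module is a direct sum of irreducible ordinary modules. This implies rationality, that is, complete reducibility of admissible modules \cite{DLM1}. For a weak module $M$ and $k\geq2$, let $C_k(M)$ be the span of all $a_{-k}m$. Let $C_1(M)$ be the span of the $a_{-1}m$ with $\wt a>0$. By \cite{Li}, $V/C_k(V)$ is finite-dimensional for every $k\geq2$.

Let $\cA$ be the free associative algebra on symbols $a_k$, for homogeneous $a\in V$ and $k\in\Z$, graded by $\deg a_k=\wt a-k-1$. It acts on every weak module. We write $\pi_\alpha$ for the projection onto the generalized $L(0)$-eigenspace $M_{[\alpha]}$.

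The following lemma goes back to Buhl \cite{B} in CFT type. The filtration in its proof is that of \cite[\S3.2]{WY}.

\begin{lemma}\label{finite}
A finitely generated weak module $M$ is a direct sum of finite-dimensional spaces $M_{[\alpha]}$. Its weights lie in finitely many sets $\lambda+\Z_{\geq0}$, the Jordan blocks of $L(0)$ have bounded size, and $\dim M/C_l(M)<\infty$ for all $l\ge1$.
\end{lemma}

\begin{proof}
We may assume $M=\cA w$. The external direct sum $\bigoplus_d\cA_dw$ is a cyclic weak module mapping onto $M$, so we may also assume that $M$ is graded by the spaces $M(d)=\cA_dw$.

Give $a_k$ the filtration degree $\wt a+\nu\geq1$, and filter $M=\cA w$ accordingly. Let $\bar a_k$ be the operator induced on $\operatorname{gr}M$, and put $\bar a(z)=\sum_k\bar a_kz^{-k-1}$. Compare filtration degrees in the commutator formula and in the iterate formulas for $a_{-\nu-2}b$ and $a_{-1}a$. This gives, respectively,
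\[
[\bar a_k,\bar b_l]=0,\qquad \bar a(z)=0\ \text{ if }a\in C_{\nu+2}(V),\qquad \bar a(z)^2=0 .
\]
Thus $\operatorname{gr}M$ is a cyclic module over the commutative algebra $B$ generated by the $\bar a_k$. In particular $\bar a_k=0$ for $k\gg0$. Modulo any prime ideal of $B$, a Laurent series with square zero vanishes. Hence each $\bar a_k$ is nilpotent.

To generate $B$, it suffices to take $a$ in a finite set spanning $V$ modulo $C_{\nu+2}(V)$, and $k$ below a fixed bound. These generators are nilpotent, and only finitely many have degree below any given number. So $M(d)$ is finite-dimensional, and zero for $d\ll0$. Choose a nonzero polynomial $p$ with $p(L(0))w=0$. Then $p(L(0)-d)M(d)=0$, which proves the assertions about $L(0)$.

For $l\ge2$, the quotient of $B$ by the $\bar a_k$ with $k\le-l$ is generated by finitely many nilpotent elements. Hence $M/C_l(M)$ is finite-dimensional. Finally $C_{\nu+1}(M)\subset C_1(M)$, because $\nu!\,a_{-\nu-1}=(L(-1)^\nu a)_{-1}$.
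\end{proof}

Let $\cC$ be the category of finitely generated weak modules. It equals the category of $C_1$-cofinite grading-restricted generalized modules. One inclusion is Lemma \ref{finite}, and the other follows by induction on the weight.

\subsection{Intertwining operators and tensor products}

Intertwining operators may involve logarithms. We abbreviate $\cY(m)=\cY(m,1)$, with $\log1=0$, so that
\begin{equation}\label{scale}
\cY(m,x)=x^{L(0)}\,\cY(x^{-L(0)}m)\,x^{-L(0)}.
\end{equation}
For $g(x)\in\C[x^{\pm1},z^{\pm1},(x-z)^{-1}]$, the Jacobi identity reads
\begin{equation}\label{jacobi}
\Res_x g(x)Y(a,x)\cY(m,z)-\Res_x g(x)\cY(m,z)Y(a,x)=\cY\bigl(\Res_y g(z+y)Y(a,y)m,z\bigr),
\end{equation}
where $g$ is expanded at $x=\infty$, at $x=0$ and at $y=0$ in the three terms.

\begin{theorem}[{\cite[Theorem 1.2]{H3}, \cite{HLZ}}]\label{tensor}
The category $\cC$ has a $\C$-bilinear monoidal structure $\boxtimes$ with unit $V$. There are intertwining operators $\cY^{M,X}$ of type $\binom{M\boxtimes X}{M\ X}$, natural in $M$ and $X$, with the following properties.

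(i) The map $g\mapsto\cY_g=g\circ\cY^{M,X}$ identifies $\Hom(M\boxtimes X,Z)$ with the intertwining operators of type $\binom{Z}{M\ X}$. The left unit isomorphism corresponds to $Y_X$. The vectors $\pi_\alpha\cY^{M,X}(m)u$ span $M\boxtimes X$.

(ii) Under the associativity isomorphism, for $1<x<2$ and real logarithms,
\[
\cY^{N,M\boxtimes X}(n,x)\,\cY^{M,X}(m)=\cY^{N\boxtimes M,X}\bigl(\cY^{N,M}(n,x-1)m\bigr).
\]
Matrix coefficients of the left side converge absolutely for $|x|>1$, and those of the right side for $0<|x-1|<1$.
\end{theorem}

We suppress unit and associativity isomorphisms. Since $V$ is $\Z$-graded, $\theta=e^{2\pi iL(0)}$ is a natural automorphism of the objects of $\cC$, and $\theta_V=\Id$.

\subsection{Geometric coordinates and trace functions}\label{sec:trace}

Put $q_z=e^{2\pi iz}$ with $\log q_z=2\pi iz$, and let $\Log$ be the principal logarithm. The invertible operator $\cU$ is defined by
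\[
\cU=e^{\Log(2\pi i)L(0)}\exp\Bigl(-\sum_{j\ge1}A_jL(j)\Bigr),\qquad
\frac{q_z-1}{2\pi i}=\exp\Bigl(-\sum_{j\geq1}A_jz^{j+1}\frac{d}{dz}\Bigr)z .
\]
In particular $A_1=-\pi i$. Every intertwining operator satisfies \cite{H1,F}
\begin{equation}\label{coord}
\cU\,\cY(n,z)\,m=\cY\bigl(q_z^{L(0)}\cU n,\,q_z-1\bigr)\,\cU m .
\end{equation}
As usual, $o(a)=a_{\wt a-1}$ for homogeneous $a$. For an irreducible ordinary module $X$, the series $F_X(v,\tau)$ converges on $\Hh$ and satisfies Zhu's relations \cite{Zhu,DLM2}
\begin{equation}\label{zhu}
F_X(a_0v,\tau)=0,\qquad F_X\bigl(\Res_x\wp(x)Y(a,x)v,\tau\bigr)=0\qquad(a,v\in V),
\end{equation}
where $\wp$ is the Weierstrass function of $\Z+\Z\tau$. In particular $F_X$ vanishes on $L(-1)V$. We also note that
\begin{equation}\label{nonzero}
(SF_V)(\vac,i)=F_V(\vac,i)=e^{\pi c/12}\sum_k e^{-2\pi k}\dim V_k\neq0 .
\end{equation}

\subsection{Complex-analytic conventions}\label{sec:coeff}

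Consider a series $\sum a_{\lambda,k}x^\lambda(\log x)^k$, absolutely convergent on a punctured disc, in which $k$ is bounded and $\lambda$ lies in finitely many classes modulo $\Z$. Finitely many continuations around $0$ separate these classes and the powers of $\log x$, and Cauchy's formula then gives $a_{\lambda,k}$. Thus $a_{\lambda,k}$ is the integral of the sum against a compactly supported measure on the universal cover of the punctured disc. The same measure works for all series with the given classes and bound on $k$. Coefficients are therefore unique, and may be extracted term by term from a locally uniformly convergent sum of such series.

\section{Genus one foundations}\label{sec3}

From now on we assume \eqref{hyp}. In this section we convert it into an identity between traces on finite-dimensional spaces.

\subsection{Two-point functions of a pairing}

\begin{definition}
A \emph{pairing} is a morphism $e:N\boxtimes M\to V$ in $\cC$. Its \emph{opposite} $\bar e:M\boxtimes N\to V$ is given by skew-symmetry of intertwining operators:
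\begin{equation}\label{opp}
\cY_{\bar e}(m,z)n=e^{zL(-1)}\cY_e(n,e^{-\pi i}z)\,\theta^{-1}m .
\end{equation}
For $X\in\cC$, put
\[
I_X=\cY^{M,X}\ \text{ of type }\tbinom{M\boxtimes X}{M\ \ X},\qquad
J_X=\cY_{e\boxtimes\Id_X}\ \text{ of type }\tbinom{X}{N\ \ M\boxtimes X}.
\]
A bar indicates the same construction for $\bar e$, and a subscript $j$ means $X=W^j$.
\end{definition}

By Theorem \ref{tensor},
\begin{equation}\label{JI}
J_X(n,x)\,I_X(m)=Y_X\bigl(\cY_e(n,x-1)m,1\bigr)\qquad(1<x<2).
\end{equation}
Let $\Sigma_\tau$ be the strip $-\im\tau<\im z<0$. For an irreducible ordinary module $X$, define
\begin{equation}\label{Z}
Z_X(n,m;z,\tau)=\sum_\beta q^{\beta-c/24}\,\tr\Bigl(\pi_\beta\, q_z^{L(0)}J_X(\cU n)\,q_z^{-L(0)}I_X(\cU m)\,\pi_\beta\Bigr).
\end{equation}
Each term is holomorphic for $\im z<0$, by \eqref{scale} and Theorem \ref{tensor}(ii).

\begin{proposition}\label{conv}
The series \eqref{Z} converges locally uniformly for $\tau\in\Hh$ and $z\in\Sigma_\tau$. For fixed $\tau$, the series $F_X(\cY_e(n,z)m,\tau)$ converges for small $z\ne0$. With $\log z=\Log z$, it equals $Z_X(n,m;z,\tau)$ for small $z\in\Sigma_\tau$.
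\end{proposition}

The proof is in Appendix \ref{app}.

\begin{proposition}\label{symm}
For $z\in\Sigma_\tau$,
\[
\sum_js_jZ_j(n,m;z,\tau)=\sum_js_j\bar Z_j(m,n;-\tau-z,\tau).
\]
\end{proposition}

\begin{proof}
Naturality of the right unit gives $\theta_{M\boxtimes V}=\theta_M\boxtimes\Id_V$. Hence \eqref{Z} yields
\begin{equation}\label{period}
Z_V(n,m;z+1,\tau)=Z_V(n,\theta^{-1}m;z,\tau).
\end{equation}
Put $\sigma=-1/\tau$, $n'=\sigma^{L(0)}n$ and $m'=\sigma^{L(0)}m$, using $\Log\sigma$. Apply \eqref{hyp} to the coefficients of $\cY_e(n,z)m$. By \eqref{scale} and Proposition \ref{conv}, for small $z$ with $\sigma z\in\Sigma_\sigma$ we get
\begin{equation}\label{local}
Z_V(n',m';\sigma z,\sigma)=\sum_js_jF_{W^j}\bigl(\cY_e(n,z)m,\tau\bigr),\qquad \log z=\Log(\sigma z)-\Log\sigma .
\end{equation}
The conditions $z\in\Sigma_\tau$ and $\sigma z\in\Sigma_\sigma$ define the parallelogram $P=\{-a-b\tau\mid0<a,b<1\}$. On $P$ we have $-\pi<\arg z<-\arg\sigma$, so the logarithm in \eqref{local} is principal. By the identity theorem,
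\[
Z_V(n',m';\sigma z,\sigma)=\sum_js_jZ_j(n,m;z,\tau)\qquad(z\in P).
\]
Now take $z=-\tau-w\in P$ with $w$ small. Then $w\in\Sigma_\tau$ and $\sigma z=1-\sigma w$. Also $-\arg\sigma<\arg w<0$, so $\Log(-\sigma w)-\Log\sigma=\Log w-\pi i$. By \eqref{period} and \eqref{local},
\[
Z_V(n',m';\sigma z,\sigma)=\sum_js_jF_{W^j}\bigl(\cY_e(n,e^{-\pi i}w)\theta^{-1}m,\tau\bigr).
\]
Since $F_{W^j}$ kills $L(-1)V$, the right side is $\sum_js_j\bar Z_j(m,n;w,\tau)$, by \eqref{opp} and Proposition \ref{conv}. This proves the assertion on an open subset of $\Sigma_\tau$, hence everywhere.
\end{proof}

\subsection{Exchange lemma}

We first adapt a familiar consequence of weak associativity \cite[\S4.5]{LL}.

\begin{lemma}\label{absorb}
Fix finitely many intertwining operators $\cY$ among objects of $\cC$, all with first argument in $M$. For $m\in M$, $\rho\in\cA$ and $\alpha,\beta\in\C$, there is a single $\tilde m\in M$ such that each of them satisfies
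\[
\pi_\alpha\,\rho\,\cY(m)\,\pi_\beta=\pi_\alpha\,\cY(\tilde m)\,\pi_\beta .
\]
\end{lemma}

\begin{proof}
By linearity and induction on the length of a monomial, we may take $\rho=a_k$. Weights are bounded below, so for large $L$ we have, on all modules involved, $a_l\pi_\beta=0$ for $l\geq L$ and $\pi_\alpha a_l=0$ for $l\leq-L$. Choose $g\in\C[x,(x-1)^{-1}]$ with $g=O(x^L)$ at $0$ and $g=x^k+O(x^{-L})$ at $\infty$. For example, multiply $x^L$ by a sufficiently long truncation of the expansion of $x^{k-L}$ in descending powers of $x-1$. Then \eqref{jacobi} at $z=1$ shows that $\tilde m=\Res_yg(1+y)Y(a,y)m$ works.
\end{proof}

\begin{lemma}[Exchange identity]\label{exchange}
For all $m\in M$, $n\in N$, $\alpha,\beta\in\C$ and $\rho,\rho'\in\cA$,
\begin{equation}\label{star}
\sum_js_j\tr\bigl(\pi_\beta\,\rho' J_j(n)\,\pi_\alpha\,\rho\, I_j(m)\,\pi_\beta\bigr)
=\sum_js_j\tr\bigl(\pi_\alpha\,\rho\,\bar J_j(m)\,\pi_\beta\,\rho'\bar I_j(n)\,\pi_\alpha\bigr).
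\end{equation}
\end{lemma}

\begin{proof}
The variables $\xi=-z$ and $\eta=z+\tau$ range independently over $\Hh$, and $z\mapsto-\tau-z$ interchanges them. After multiplication by $q^{c/24}$, Proposition \ref{symm} becomes
\begin{multline*}
\sum_js_j\sum_\beta q_\eta^{\beta}\sum_\alpha\tr\bigl(\pi_\beta J_j(\cU n)\,q_\xi^{L(0)}\pi_\alpha I_j(\cU m)\pi_\beta\bigr)\\
=\sum_js_j\sum_\alpha q_\xi^{\alpha}\sum_\beta\tr\bigl(\pi_\alpha\bar J_j(\cU m)\,q_\eta^{L(0)}\pi_\beta\bar I_j(\cU n)\pi_\alpha\bigr).
\end{multline*}
Extract the coefficient of $q_\xi^\alpha q_\eta^\beta$ without logarithms. By Lemma \ref{finite}, Section \ref{sec:coeff} and Fubini's theorem, this can be done term by term and in either order. Since $\cU$ is invertible, we obtain \eqref{star} for $\rho=\rho'=1$.

In that identity, $m$ occurs only through operators $\pi_\alpha\cY(m)\pi_\beta$, and $n$ only through operators $\pi_\beta\cY(n)\pi_\alpha$. Applying Lemma \ref{absorb} to $m$ and to $n$ gives the general case.
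\end{proof}

\section{Semisimplicity of $\cC$}\label{sec4}

In this section we prove that $\cC$ is semisimple, provided there are enough pairings. Let $\mathcal S$ be the class of direct sums of modules $W^j$ with $s_j\neq0$. It is closed under submodules, quotients and sums of submodules.

\subsection{Two consequences of the exchange identity}

Fix a pairing $e:N\boxtimes M\to V$. For $X\in\cC$, put
\[
R_X=\{u\in M\boxtimes X\mid J_X(n)u=0\text{ for all }n\in N\}.
\]
The commutator formula shows that $R_X$ is a submodule. Hence $J_X(n,z)R_X=0$ by \eqref{scale}. By naturality, a morphism $g$ in $\cC$ with target $M\boxtimes X$ satisfies
\begin{equation}\label{crit}
\text{the image of $g$ lies in }R_X\iff(e\boxtimes\Id_X)(\Id_N\boxtimes g)=0 .
\end{equation}

\begin{proposition}\label{ss}
If $s_j\neq0$, then $(M\boxtimes W^j)/R_j$ belongs to $\mathcal S$.
\end{proposition}

\begin{proof}
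Let $W=\bigoplus_{s_k\neq0}W^k$ and fix $\gamma\in\C$. We claim that a homogeneous $\rho\in\cA$ which kills $W_{[\gamma]}$ maps $(M\boxtimes W^j)_{[\gamma]}$ into $R_j$.

Take $\alpha=\gamma+\deg\rho$ in \eqref{star}, so that $\pi_\alpha\rho=\rho\pi_\gamma$. The right side vanishes, because $\pi_\gamma\bar J_k(m)$ takes values in $W^k_{[\gamma]}$. Thus, for all $\beta,\beta'$ and all $\rho'$ of degree $\beta-\beta'$,
\[
\sum_ks_k\tr(\rho'T_k)=0,\qquad
T_k=\pi_{\beta'}J_k(n)\,\rho\,\pi_\gamma I_k(m):W^k_{[\beta]}\longrightarrow W^k_{[\beta']}.
\]
The $W^k$ are inequivalent simple $\cA$-modules with only scalar endomorphisms. By the density theorem, some $\rho'\in\cA$ induces any prescribed map $W^j_{[\beta']}\to W^j_{[\beta]}$ and kills $W^k_{[\beta']}$ for $k\ne j$. Its component of degree $\beta-\beta'$ does the same. Hence $T_j=0$. Since the vectors $\pi_\gamma I_j(m)w$ span $(M\boxtimes W^j)_{[\gamma]}$, the claim follows.

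Now let $u\in(M\boxtimes W^j)/R_j$ have weight $\gamma$. Regard a basis $w_1,\dots,w_d$ of $W_{[\gamma]}$ as one vector $\mathbf w\in W^{\oplus d}$. Its annihilator in $\cA$ is graded, and by the claim it kills $u$. So $\cA u$ is a quotient of $\cA\mathbf w\subset W^{\oplus d}$, and belongs to $\mathcal S$. The module $(M\boxtimes W^j)/R_j$ is the sum of these submodules $\cA u$.
\end{proof}

The next proposition is our form of the kernel inclusion which leads to rigidity in \cite{Mc1} and \cite[\S5.1]{WY}.

\begin{proposition}\label{kernel}
The opposite pairing $\bar e:M\boxtimes N\to V$ vanishes on $R_N$.
\end{proposition}

\begin{proof}
(i) For $X\in\cC$, let
\[
d=\Id_M\boxtimes e\boxtimes\Id_X:(M\boxtimes N)\boxtimes(M\boxtimes X)\longrightarrow M\boxtimes X,\qquad K_X=\cY_d .
\]
We show that $\pi_\alpha K_X(b)\pi_\alpha$ has trace zero for $b\in R_N$.

If $u\in R_X$ and $g$ is the inclusion of $\cA u$, then $d(\Id_{M\boxtimes N}\boxtimes g)=0$ by \eqref{crit}. So $K_X(b)$ kills $R_X$. If instead $g$ is the inclusion of $\cA b$ in $M\boxtimes N$, then \eqref{crit} for $R_N$ gives
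\[
(e\boxtimes\Id_X)\bigl(\Id_N\boxtimes d(g\boxtimes\Id_{M\boxtimes X})\bigr)
=(e\boxtimes e\boxtimes\Id_X)(\Id_N\boxtimes g\boxtimes\Id_{M\boxtimes X})=0 .
\]
So $\pi_\alpha K_X(b)$ takes values in $R_X$, again by \eqref{crit}. Therefore $\pi_\alpha K_X(b)\pi_\alpha$ has square zero.

(ii) Let $1<x<2$. On finitely many generalized weight spaces, $x^{\pm L(0)}$ agree with polynomials in $L(0)$. Take these polynomials for $\rho$ and $\rho'$ in \eqref{star}, and replace $m$ by $x^{-L(0)}m$. By \eqref{scale} and cyclicity of the trace,
\[
\sum_js_j\tr\bigl(\pi_\alpha I_j(m,x)\pi_\beta J_j(n)\pi_\alpha\bigr)
=\sum_js_j\tr\bigl(\pi_\alpha\bar J_j(m,x)\pi_\beta\bar I_j(n)\pi_\alpha\bigr).
\]
Sum over $\beta$. With $b(x)=\cY^{M,N}(m,x-1)n$, Theorem \ref{tensor}(ii) gives
\[
I_j(m,x)J_j(n)=K_j(b(x)),\qquad \bar J_j(m,x)\bar I_j(n)=Y_{W^j}(\bar e\,b(x),1).
\]
Compare coefficients in $x-1$ and $\log(x-1)$. As $m$ and $n$ vary, the coefficients of $b(x)$ span $M\boxtimes N$. Hence
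\begin{equation}\label{traces}
\sum_js_j\tr\bigl(\pi_\alpha K_j(b)\pi_\alpha\bigr)=\sum_js_j\tr_{W^j_{[\alpha]}}o(\bar e\,b)\qquad(b\in M\boxtimes N).
\end{equation}

(iii) If $\bar e(R_N)\neq0$, then $\bar e(R_N)=V$ because $V$ is simple. By (i) and \eqref{traces}, we get $\sum_js_j\tr_{W^j_{[\alpha]}}o(v)=0$ for all $v\in V$ and all $\alpha$. Then $SF_V=0$, contrary to \eqref{nonzero}.
\end{proof}

\subsection{Semisimplicity}

\begin{definition}
We say that $\cC$ \emph{has enough pairings} if, for every $N\in\cC$ and every nonzero $n\in N$, there is a pairing $e:N\boxtimes M\to V$ with $\cY_e(n,z)\neq0$.
\end{definition}

\begin{theorem}\label{semisimple}
If $\cC$ has enough pairings, then every object of $\cC$ belongs to $\mathcal S$.
\end{theorem}

\begin{proof}
By \eqref{nonzero}, some $s_j$ is nonzero. Put $N=W^j$ and choose a nonzero pairing $e:N\boxtimes M\to V$. By Proposition \ref{kernel}, $\bar e$ induces a nonzero, hence surjective, map $(M\boxtimes N)/R_N\to V$. Its source belongs to $\mathcal S$ by Proposition \ref{ss}. Thus $V\in\mathcal S$, that is, $s_0\neq0$.

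Now let $M\in\cC$ be arbitrary and $0\neq m\in M$. Choose a pairing whose intertwining operator is nonzero on $m$ in the first argument, and let $e:N\boxtimes M\to V$ be its opposite. By \eqref{opp}, $\cY_e(n,z)m\neq0$ for some $n$. Under $M\boxtimes V=M$ we have $J_V=\cY_e$, so $m\notin R_V$. Since $s_0\neq0$, Proposition \ref{ss} gives $M/R_V\in\mathcal S$.

Hence the morphisms from $M$ to the modules $W^k$ with $s_k\neq0$ have no common kernel. Each $\Hom(M,W^k)$ is finite-dimensional, because $M$ is finitely generated. So $M$ embeds in a finite direct sum of these $W^k$.
\end{proof}

\section{Rationality of $V$}\label{sec5}

It remains to show that $\cC$ has enough pairings. Contragredient modules give morphisms $N\boxtimes N'\to V'$. Following \cite[\S6]{WY}, we change the M\"obius operators so that the contragredient of $V$ becomes isomorphic to $V$.

\subsection{First step: a correction of weight one}

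Define $f:V\to\C$ by $f(v)=F_V(v,i)$ for $v\in V_0$, and $f(V_k)=0$ for $k\ne0$. By \eqref{zhu} and \eqref{nonzero},
\[
f(\vac)\neq0,\qquad f\circ L(-1)=0,\qquad f\circ a_0=0\quad(a\in V_1).
\]
Write $V_{\leq k}=\bigoplus_{l\leq k}V_l$, a finite-dimensional space.

\begin{lemma}\label{span}
The functionals $\psi_v:u\mapsto f(Y(u,1)v)$, for $v\in V$, span $(V_{\leq k})^*$.
\end{lemma}

\begin{proof}
Suppose they all kill $u$. The Laurent polynomial $f(Y(u,z)v)$ has derivative $-f(Y(u,z)L(-1)v)$. So all its derivatives vanish at $1$, and it is zero. By skew-symmetry, $f(v_lu)=0$ for all $v$ and $l$. The vectors $v_lu$ span the submodule generated by $u$ \cite[Proposition 4.5.6]{LL}. Since $V$ is simple and $f\neq0$, we conclude that $u=0$.
\end{proof}

\begin{lemma}\label{corrector}
There is $h\in V_1$ with $f\circ(L(1)-2h_1)=0$.
\end{lemma}

\begin{proof}
The equation needs checking only on $V_1$. The form $f(a_1b)$ on $V_1$ is symmetric, by skew-symmetry. It therefore suffices to prove $f(L(1)a)=0$ for $a$ in its radical.

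For such $a$ we have $f\circ a_1=0$, and the commutator formula gives $\psi_v\circ(a_0+a_1)=-\psi_{a_1v}$. As $a_1$ lowers weights, Lemma \ref{span} shows that $a_0+a_1$ is nilpotent on $V_{\leq k}$. Hence $a_0$ is nilpotent on each $V_k$, and
\[
F_V(\cU^{-1}a,\tau)=\tr_Va_0\,q^{L(0)-c/24}=0\qquad(\tau\in\Hh).
\]
Write $\cU^{-1}a=\sum_kw^k$ with $w^k\in V_k$, so that $w^0=-\frac12L(1)a$. Replacing $\tau$ by $-1/\tau$ gives $\sum_k(-\tau)^k(SF_V)(w^k,\tau)=0$. Translation of $\tau$ by $1$ multiplies $F_{W^j}$ by a constant $t_j\neq0$. Thus \eqref{hyp} at $\tau=i+l$ gives
\[
\sum_k\sum_j(-i-l)^k\,t_j^{\,l}\,s_jF_{W^j}(w^k,i)=0\qquad(l\in\Z).
\]
For distinct pairs $(k,t)\in\Z\times\C^\times$, the sequences $l\mapsto(i+l)^kt^l$ are linearly independent. So the terms with $k=0$ sum to zero by themselves. Taking $l=0$, we get $f(w^0)=(SF_V)(w^0,i)=0$.
\end{proof}

\subsection{Second step: a M\"obius structure}

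For $h\in V_1$, put $\Omega=\omega+L(-1)h$. On every weak module,
\[
\Omega_0=L(-1),\qquad H:=\Omega_1=L(0)-h_0,\qquad A:=\Omega_2=L(1)-2h_1,
\]
and the commutator formula gives
\begin{equation}\label{cov}
\begin{aligned}
[H,Y(u,x)]&=Y\bigl((H+xL(-1))u,x\bigr),\\
[A,Y(u,x)]&=Y\bigl((A+2xH+x^2L(-1))u,x\bigr).
\end{aligned}
\end{equation}

\begin{proposition}\label{mobius}
One can choose $h$ so that $f\circ A=0$, $e^{4\pi iH}=\Id$ on $V$, and $H\Omega=2\Omega$.
\end{proposition}

\begin{proof}
(i) Start with $h$ from Lemma \ref{corrector}, so that $f\circ A=0$. For $v\in V$, define a Laurent polynomial $\varphi_v(z)$ with values in $(V_{\leq k})^*$ by
\[
\varphi_v(z)(u)=f\bigl(Y(u,z^{-1})e^{-zA}v\bigr).
\]
Differentiating, and using \eqref{cov} and $f\circ A=0$, we see that $\varphi_v$ solves
\begin{equation}\label{ode}
\varphi'(z)=\varphi(z)\circ(A+2z^{-1}H).
\end{equation}
The values $\varphi_v(1)$ span $(V_{\leq k})^*$ by Lemma \ref{span}. Hence every solution of \eqref{ode} is single-valued on $\C^\times$. If $\lambda\in(V_{\le k})^*$ vanishes on $V_{\leq k-1}$, then $\lambda\circ z^{2H}$ is a solution, because $A$ lowers weights. Therefore $e^{4\pi iH}=\Id$ on $V_k$. In particular $h_0$ is semisimple on $V$.

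(ii) Write $\Omega=\sum_\mu\Omega^\mu$ with $h_0\Omega^\mu=\mu\Omega^\mu$. By skew-symmetry, $h_0\Omega\equiv-\Omega_0h\equiv0$ modulo the $h_0$-stable space $L(-1)V_1$. So $\Omega^\mu\in L(-1)V_1$ for $\mu\neq0$, and $\Omega^0\in\omega+L(-1)V_1$.

The modes of $\Omega^\mu$ shift $h_0$-eigenvalues by $\mu$. Since $H$ commutes with $h_0$, we have $\Omega^0_1=H$ on $V$. Since $f$ vanishes on the eigenspaces of $h_0$ with nonzero eigenvalue, $f\circ A=0$ implies $f\circ\Omega^0_2=0$. Finally $H\Omega^0=2\Omega^0$. So we may replace $\Omega$ by $\Omega^0$.
\end{proof}

Fix such an $h$. Since $H\Omega=2\Omega$, the commutator formula gives, on every weak module,
\[
[H,L(-1)]=L(-1),\qquad[H,A]=-A,\qquad[A,L(-1)]=2H .
\]
On an object of $\cC$, the operator $H$ preserves the finite-dimensional weight spaces and $A$ lowers weights. We may therefore define the invertible operator
\[
C(z)=e^{zA}e^{\pi iH}z^{-2H}.
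\]
By Proposition \ref{mobius}, $C(z)^{\pm1}$ map $V$ into $V[z,z^{-1}]$. The three bracket relations give
\begin{equation}\label{dC}
C'(z)=-(A+2z^{-1}H)C(z)=C(z)L(-1)+z^{-2}L(-1)C(z).
\end{equation}
As in \cite[\S5.2]{FHL}, the relations \eqref{cov} integrate to
\begin{align*}
e^{tH}Y(u,y)e^{-tH}&=Y(e^{tH}u,e^ty),\\
e^{zA}Y(u,y)e^{-zA}&=Y\bigl(e^{z(1-zy)A}(1-zy)^{-2H}u,\ y/(1-zy)\bigr).
\end{align*}
Composing these, we obtain the following identity of series in $x-z$:
\begin{equation}\label{CY}
C(z)\,Y(u,x-z)=Y\bigl(C(x)u,\,x^{-1}-z^{-1}\bigr)\,C(z).
\end{equation}

\subsection{Last step: construction of pairings}

We repeat the construction of contragredient modules and adjoint operators in \cite[\S\S5.2, 5.5]{FHL}, using $C(z)$. For $X\in\cC$, put $X^\dagger=\bigoplus_\alpha X_{[\alpha]}^*$. For an intertwining operator $\cY$ of type $\binom{Z}{N\ X}$ among objects of $\cC$, define
\[
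\langle\cY^\dagger(n,z)\phi,u\rangle=\langle\phi,\cY(C(z)n,z^{-1})u\rangle\qquad(n\in N,\ \phi\in Z^\dagger,\ u\in X).
\]

\begin{lemma}\label{dagger}
(i) $(X^\dagger,Y_X^\dagger)$ is a weak module, and $\cY^\dagger$ is an intertwining operator of type $\binom{X^\dagger}{N\ Z^\dagger}$.

(ii) $V^\dagger\cong V$.
\end{lemma}

\begin{proof}
(i) Fix $n$ and $\phi$. For $u\in X_{[\alpha]}$, the exponents of $z$ in $\langle\cY^\dagger(n,z)\phi,u\rangle$ differ from $\alpha$ by elements of a fixed finite set, by \eqref{scale}. The powers of $\log z$ are bounded. So $\cY^\dagger(n,z)\phi$ is a lower truncated series with coefficients in $X^\dagger$. The $L(-1)$-derivative property follows from \eqref{dC}.

The Jacobi identity for $\cY$ says that corresponding matrix coefficients of
\[
Y(a,x)\cY(n,z),\qquad\cY(n,z)Y(a,x),\qquad\cY(Y(a,x-z)n,z)
\]
are the expansions at $x=\infty,0,z$ of one rational function of $x$ with no other poles. Replace $(a,n,x,z)$ by $(C(x)a,C(z)n,x^{-1},z^{-1})$. Since $C(x)a$ is a Laurent polynomial, we again have such a rational function. The substitution interchanges $0$ and $\infty$, while transposition reverses the order of the operators. By \eqref{CY}, the third expression becomes $\cY(C(z)Y(a,x-z)n,z^{-1})$. This is the Jacobi identity for $\cY^\dagger$. The case $\cY=Y_X$, together with $C(z)\vac=\vac$, shows that $X^\dagger$ is a weak module.

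(ii) Since $C(z)^{-1}V\subset V[z,z^{-1}]$, a submodule of $V^\dagger$ is stable under the transposes of all modes on $V$. It is thus graded, and its annihilator is a submodule of $V$. Hence $V^\dagger$ is simple.

By \eqref{ode} and \eqref{dC}, $\varphi_v(z)(C(z)u)$ is independent of $z$. Consequently
\[
\langle Y^\dagger(u,z)f,v\rangle=\sum_{l\ge0}\frac{z^l}{l!}\,\varphi_{A^lv}(z)(C(z)u)
\]
is a polynomial. So $f\in V^\dagger$ is vacuum-like, meaning that $u_lf=0$ for all $u$ and all $l\ge0$. For such a vector, $u\mapsto u_{-1}f$ is a module map \cite[Proposition 4.7.7]{LL}. It is a nonzero map between simple modules, hence an isomorphism.
\end{proof}

\begin{proposition}\label{enough}
The category $\cC$ has enough pairings.
\end{proposition}

\begin{proof}
Let $N\in\cC$, and let $\cY(n,z)v=e^{zL(-1)}Y_N(v,-z)n$, of type $\binom{N}{N\ V}$. For $n\neq0$ there is $\phi\in N^\dagger$ with
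\[
\langle\cY^\dagger(n,z)\phi,\vac\rangle=\langle\phi,e^{z^{-1}L(-1)}C(z)n\rangle\neq0 .
\]
The submodule $M=\cA\phi$ of $N^\dagger$ lies in $\cC$. By Lemma \ref{dagger}, $\cY^\dagger$ restricts to an intertwining operator of type $\binom{V}{N\ M}$ which is nonzero on $n$.
\end{proof}

\subsection{Main Theorem}

\begin{proof}[Proof of Main Theorem \ref{main}]
By Proposition \ref{enough} and Theorem \ref{semisimple}, every cyclic weak module belongs to $\mathcal S$. Any weak module is the sum of its cyclic submodules, so it is a direct sum of modules $W^j$ with $s_j\neq0$. Thus $V$ is regular, hence rational. Applied to $W^j$ itself, this shows that $s_j\neq0$ for every $j$.
\end{proof}

\appendix
\section{Convergence of the two-point functions}\label{app}

We prove Proposition \ref{conv} by the method of differential equations of \cite{Zhu,H1,F}.

\begin{proof}
(i) Let $h_X$ be the lowest weight of $X$, and put
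\[
G(n,m)=q^{c/24-h_X}F_X(\cY_e(n,z)m,\tau).
\]
This is a formal series in $z$ and $\log z$ whose coefficients are holomorphic for $|q|<1$. Write $\wp(x)=x^{-2}+\sum_{k\ge0}c_k(q)x^k$. Apply \eqref{jacobi} to each homogeneous term of $g=\wp(x-z)$, or of $g=\wp(x)$, and add the results. Each power of $z$ receives finitely many contributions. By \eqref{zhu}, $F_X$ kills the first term of \eqref{jacobi}, since
\[
\Res_x\wp^{(l)}(x)Y(a,x)=(-1)^l\Res_x\wp(x)Y(L(-1)^la,x).
\]
The other two terms give
\begin{equation}\label{ward}
\begin{aligned}
G(a_{-2}n,m)+\sum_{k\geq0}c_kG(a_kn,m)+\sum_{k\geq0}\frac{\wp^{(k)}(-z)}{k!}G(n,a_km)&=0,\\
G(n,a_{-2}m)+\sum_{k\geq0}c_kG(n,a_km)+\sum_{k\geq0}\frac{\wp^{(k)}(z)}{k!}G(a_kn,m)&=0 .
\end{aligned}
\end{equation}

(ii) Let $\mathcal O$ be the ring of holomorphic functions on
\[
\{(z,q)\in\C^2\mid |q|<e^{-2\pi|\im z|},\ z\notin\Z\setminus\{0\}\}.
\]
It acts on our series by Taylor expansion at $z=0$. The $q$-expansion of $\wp$ shows that $c_k$ and $z^{k+2}\wp^{(k)}(\pm z)$ lie in $\mathcal O$. For homogeneous $n,m$, put $\hat G(n,m)=z^{\wt n+\wt m}G(n,m)$. By \eqref{scale}, this series involves only integer powers of $z$ greater than $-\nu$, and bounded powers of $\log z$.

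By \eqref{ward}, $\hat G(a_{-2}n,m)$ and $\hat G(n,a_{-2}m)$ are $\mathcal O$-linear combinations of series $\hat G$ of total weight lower by at least $2$. Since $N$ and $M$ are $C_2$-cofinite with weights bounded below, the $\hat G(n,m)$ generate a finitely generated $\mathcal O$-module. Moreover
\[
z\partial_z\hat G(n,m)=(\wt n+\wt m)\hat G(n,m)+\hat G(L(-1)n,m).
\]
Hence a column $\mathbf g$ of generators satisfies $z\partial_z\mathbf g=Q\mathbf g$ for a matrix $Q=\sum_{l\ge0}Q_l(q)z^l$ over $\mathcal O$.

(iii) Write $\mathbf g=\sum_k\mathbf g_kz^k$, where the $\mathbf g_k$ are polynomials of bounded degree in $\log z$. With $\partial=d/d\log z$,
\[
(k+\partial-Q_0)\,\mathbf g_k=\sum_{l\geq1}Q_l\,\mathbf g_{k-l}.
\]
Fix $\delta>0$. There are $C,\epsilon>0$ such that, uniformly for $|q|\leq e^{-2\pi\delta}$, we have $\|Q_l\|\leq C\epsilon^{-l}$ for all $l$, and $\|(k+\partial-Q_0)^{-1}\|\leq1/C$ for large $k$. By induction $\|\mathbf g_k\|=O((2/\epsilon)^k)$. So $\mathbf g$ converges for $0<|z|<\epsilon/2$, uniformly in $q$. As a solution of a linear system with holomorphic coefficients, its principal branch extends holomorphically to
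\[
\{-\delta<\im z<0\}\times\{|q|<e^{-2\pi\delta}\}.
\]
The same therefore holds for $G(n,m)$.

For small $z$, the Taylor coefficient of $q^{\beta-h_X}$ in $G(n,m)$ is $\tr_{X_{[\beta]}}o(\cU\cY_e(n,z)m)$. By \eqref{coord}, \eqref{JI} and \eqref{scale}, this equals the trace in the $\beta$-term of \eqref{Z} when $iz$ is small and positive. The two then agree on the whole strip. Thus \eqref{Z} is $q^{h_X-c/24}$ times the Taylor series of $G(n,m)$ in $q$. Since $\delta$ is arbitrary, the proposition follows.
\end{proof}

\end{document}
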